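# Relative Steinberg groups in rank two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Voronetsky presented relative Steinberg groups of rank at least 3, as abstract groups, by finitely many identities between the elementary conjugates $z_\alpha(a,p)$. We treat rank two. We present $\mathrm{St}(3,R,I)$ over every ring by closing his relations under six explicit substitutions. His relations alone suffice for all algebras over a commutative ring $K$ if and only if every prime ideal of $K$ lies in a unique maximal ideal. They also suffice over all noncommutative local rings. Finally, in each of the types $\mathsf A_2,\mathsf B_2,\mathsf G_2$, no finite list of identities works for all commutative rings.

## 1. Introduction

### Notation

Write ${}^gh=ghg^{-1}$ and $[g,h]=ghg^{-1}h^{-1}$. Let $R$ be a unital associative ring. Let $A$ be an $R$-algebra in the sense of [V1], that is, a possibly non-unital ring with a compatible $R$-bimodule structure. Put $\mathrm{St}(R)=\mathrm{St}(3,R)$ and
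$$N(R,A)=\ker\bigl(\mathrm{St}(A\rtimes R)\to \mathrm{St}(R)\bigr).$$
This is the group $\mathrm{St}'$ of [V1, §2]. It is the universal group with an action of $\mathrm{St}(R)$ and elements $x_{ij}(a)$, $a\in A$, such that:

- the $x_{ij}(a)$ satisfy the Steinberg relations;
- $x_{kl}(p)$ acts on $x_{ij}(a)$ by the usual commutator formula whenever $(k,l)\ne(j,i)$.

A *crossed module* is a bimodule map $d\colon A\to R$ with $ab=d(a)b=a\,d(b)$, for example the inclusion of an ideal. Its *relative Steinberg group* $\mathrm{St}(R,A)$ is the largest equivariant quotient of $N(R,A)$ on which $x_{ij}(d(a))$ acts as conjugation by $x_{ij}(a)$. One has $\mathrm{St}(A\rtimes R,A)\cong N(R,A)$.

Consider the elements $z_{ij}(a,p)={}^{x_{ji}(p)}x_{ij}(a)$. Below, $\{i,j,k\}=\{1,2,3\}$, $a,b,c\in A$ and $p,q,r\in R$. Use the abbreviations $x_{ij}(a)=z_{ij}(a,0)$ and
$$\begin{aligned}
z_{i\oplus j,k}(a,b;p,q)&=z_{ik}(a,p)\,x_{ij}(-aq)\,x_{kj}(-paq)\;z_{jk}(b,q)\,x_{ji}(-bp)\,x_{ki}(-qbp),\\
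z_{k,i\oplus j}(a,b;p,q)&=z_{ki}(a,p)\,x_{ji}(qa)\,x_{jk}(-qap)\;z_{kj}(b,q)\,x_{ij}(pb)\,x_{ik}(-pbq).
\end{aligned}$$
In $N(R,A)$ these words equal, respectively,
$${}^{x_{ki}(p)x_{kj}(q)}\bigl(x_{ik}(a)x_{jk}(b)\bigr),\qquad {}^{x_{ik}(p)x_{jk}(q)}\bigl(x_{ki}(a)x_{kj}(b)\bigr).\tag{1}$$

For three indices, Voronetsky's relations are the following.

- **(R1)** $z_{ij}(a+b,p)=z_{ij}(a,p)\,z_{ij}(b,p)$.
- **(R2)** With $l=p+qr$ and $m=b-ra$,
$${}^{z_{ij}(c,r)}z_{i\oplus j,k}(a,b;p,q)={}^{x_{ki}(lcr)x_{kj}(-lc)}z_{i\oplus j,k}(a+cm,b+rcm;p,q).$$
- **(R2ᵗ)** With $l=a+br$ and $m=q-rp$,
$${}^{z_{ij}(c,r)}z_{k,i\oplus j}(a,b;p,q)={}^{x_{ik}(cm)x_{jk}(rcm)}z_{k,i\oplus j}(a+lcr,b-lc;p,q).$$
- **(R3)** $z_{i\oplus j,k}(a,qa;r-pq,p)=z_{i,j\oplus k}(-ap,a;q,r)$.
- **(R4)** For crossed modules only, $z_{ij}(a,p+d(b))={}^{x_{ji}(b)}z_{ij}(a,p)$.

Let $H(R,A)$ be the abstract group with generators $z_{ij}(a,p)$ and relations (R1)–(R3), including (R2ᵗ). There is a canonical homomorphism $\mu\colon H(R,A)\to N(R,A)$.

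### Previous results

For $n\ge4$ indices, Voronetsky [V1, Theorem 1] proved that these relations, together with commutativity for disjoint pairs of indices, present the relative Steinberg group. For $n=3$ he proved only that $\mu$ is surjective. Using Sinchuk's amalgamation theorem [Si], he also treated simply laced root systems of rank at least 3. In [V2] he extended this to $\mathsf B_\ell,\mathsf C_\ell,\mathsf F_4$ and odd unitary groups, again in rank at least 3. I know of no earlier result deciding the question in rank two.

Rank two is exceptional in other respects. The group $\mathrm{SL}_3(\mathbb Z[t])$ is not finitely presented [KM], and $\mathrm K_2$ need not be central in rank two [W1]. These facts do not settle our question, since an identity is an infinite family of relations. Indeed, $\mathrm{St}(3,R)$ itself is defined by finitely many identities.

### New results

Define endomorphisms $\sigma_{\bullet\bullet}(q)$ of the free group on the symbols $z=z_{ij}(a,p)$ by
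$$\begin{aligned}
\sigma_{ik}(q)z&=x_{ik}(apq)\,x_{jk}(papq)\,z, &\sigma_{jk}(q)z&=x_{ik}(-aq)\,x_{jk}(-paq)\,z,\\
\sigma_{ki}(q)z&=x_{ki}(-qap)\,x_{kj}(qa)\,z, &\sigma_{kj}(q)z&=x_{ki}(-qpap)\,x_{kj}(qpa)\,z,
\end{aligned}\tag{2}$$
and
$$\begin{aligned}
\sigma_{ji}(q)z&=z_{ij}(a,p+q),\\
\sigma_{ij}(q)z&=z_{i\oplus j,k}(-a-qpa,-pa;-p,1+pq)\,x_{ik}(a+qpa)\,x_{jk}(pa).
\end{aligned}$$

**Theorem A.** *For all $R$ and $A$, the group $N(R,A)$ is presented by the generators $z_{ij}(a,p)$, the relations (R1)–(R3), and their images under all finite compositions of these substitutions. For a crossed module, adding (R4) gives a presentation of $\mathrm{St}(R,A)$.*

A commutative ring is *Gelfand* if each prime ideal lies in a unique maximal ideal. Examples are local rings, zero-dimensional rings, and rings of continuous functions on compact Hausdorff spaces. When we speak of an algebra over a commutative ring $K$, we require that $K$ act centrally.

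**Theorem B.** *For a commutative ring $K$ the following are equivalent.*

1. *$K$ is Gelfand.*
2. *$\mu\colon H(K,A)\to N(K,A)$ is an isomorphism for every $K$-algebra $A$.*
3. *$\mu$ is an isomorphism for $A=tK[t]$.*
4. *(R1)–(R4) present $\mathrm{St}(K[t],tK[t])$.*

*The map $\mu$ is also an isomorphism for every local ring $R$, commutative or not, and every $R$-algebra $A$. Whenever $\mu$ is an isomorphism and $A\to R$ is a crossed module, (R1)–(R4) present $\mathrm{St}(R,A)$.*

For example, Voronetsky's presentation is valid for $\mathrm{St}(3,\mathbb Q[t],(t))$ and invalid for $\mathrm{St}(3,\mathbb Z[t],(t))$.

The proof also shows that **$\mathrm K_2(3,K)$ is central in $\mathrm{St}(3,K)$ for every Gelfand ring $K$**. Centrality for $n=3$ was known for rings of stable rank one (see the introduction of [V3]). Gelfand rings can have arbitrarily large stable rank.

For any root system $\Phi$ and commutative $K$ and $A$, put
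$$N(\Phi;K,A)=\ker\bigl(\mathrm{St}(\Phi,A\rtimes K)\to\mathrm{St}(\Phi,K)\bigr),\qquad z_\alpha(a,p)={}^{x_{-\alpha}(p)}x_\alpha(a).$$
This is the relative Steinberg group of the split ideal $A$.

Let $K_0=\mathbb Z[p_1,\dots,p_m]$, and let $A_0$ be the ideal $(a_1,\dots,a_m)$ of $K_0[a_1,\dots,a_m]$. An *identity* is a group word in symbols $z_\alpha(f,g)$ with $f\in A_0$ and $g\in K_0$. Its *instances* over $(K,A)$ arise by substituting $a_i\in A$ and $p_i\in K$.

**Theorem C.** *Let $\Phi$ be $\mathsf A_2$, $\mathsf B_2$ or $\mathsf G_2$. There is no finite list of identities whose instances present $N(\Phi;K,A)$ on the generators $z_\alpha(a,p)$ for all commutative $K$ and $A$. This remains true if the second arguments $p,p_i$ range over $A\rtimes K$ and $g$ may lie in $A_0\rtimes K_0$, as in (R4).*

Thus the rank bound for Chevalley groups in [V1, V2] is optimal, whatever finite list of identities is chosen. In particular, the length of the compositions in Theorem A cannot be bounded uniformly.

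## 2. Arbitrary rings: proof of Theorem A

Write $H=H(R,A)$ and $N=N(R,A)$. We use the following elementary consequences of (R1)–(R3), proved without a rank restriction in [V1, Lemma 2]:

- the $x_{ij}(a)$ satisfy the Steinberg relations in $H$;
- $z_{i\oplus j,k}(a,b;p,q)$ and $z_{k,i\oplus j}(a,b;p,q)$ are additive in $(a,b)$;
- both are unchanged on interchanging $(i,a,p)$ with $(j,b,q)$.

The cases $p=q=0$ of (R2) and (R2ᵗ) say that $z_{ij}(c,r)$ normalizes $x_{ik}(A)x_{jk}(A)$ and $x_{ki}(A)x_{kj}(A)$, and acts on them as its matrix does. Taking $r=0$ in (R3) and replacing $a$ by $-a$ gives
$$z_{ij}(ap,q)=z_{i\oplus j,k}(-a,-qa;-pq,p)\,x_{ik}(a)\,x_{jk}(qa).\tag{3}$$

**Lemma 1.** *The group $H$ is generated by all $x_{ij}(a)$, $z_{12}(a,p)$ and $z_{23}(a,p)$.*

*Proof.* Put $r=pq$ in (R3). Apart from factors $x_{\bullet\bullet}(\cdot)$, the relation contains each of $z_{jk}(qa,p)$, $z_{ij}(-ap,q)$, $z_{ik}(a,pq)$ exactly once. Taking $p=1$ or $q=1$ shows that a subgroup containing all the $x$'s and two of the families $z_{ij},z_{jk},z_{ik}$ contains the third. From $z_{12},z_{23}$ we obtain successively $z_{13},z_{32},z_{21},z_{31}$. ∎

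Let $H^\infty$ be the quotient of $H$ described in the first sentence of Theorem A. By construction, the substitutions induce endomorphisms of $H^\infty$.

In $N$, the formulas defining $\sigma_{kl}(q)$ describe the action of $x_{kl}(q)$. For the last formula, use (1) and (3); the others follow directly from the commutator relations. Hence $\mu$ factors through $H^\infty$. Every element of $H^\infty$ therefore has a matrix in $\mathrm{GL}_3(A\rtimes R)$. A subgroup generated by the $x_{ij}(A)$ for one system of positive roots maps injectively to matrices, by the usual normal form.

We claim that the endomorphisms $\sigma_{kl}(q)$ satisfy the Steinberg relations. By symmetry it is enough to treat $\sigma_{21},\sigma_{31},\sigma_{32}$. We must check:

- $\sigma_{kl}(0)=\mathrm{id}$ and $\sigma_{kl}(p)\sigma_{kl}(q)=\sigma_{kl}(p+q)$;
- $\sigma_{31}$ commutes with $\sigma_{21}$ and with $\sigma_{32}$;
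- the relation
$$\sigma_{32}(p)\sigma_{21}(q)=\sigma_{31}(pq)\sigma_{21}(q)\sigma_{32}(p).\tag{4}$$

All these relations hold on matrices. We test them on the generators of Lemma 1.

*The generators $x_{21},x_{31},x_{32}$.* By (3), $\sigma_{ij}(q)$ fixes $x_{ij}(a)$. Together with (2), this shows that $x_{21}(A)x_{31}(A)x_{32}(A)$ is stable under the three substitutions. It embeds in matrices, so the relations hold on it.

*The generators $z_{12},z_{23}$.* The subgroup $V=x_{31}(A)x_{32}(A)$ is stable. The substitutions $\sigma_{31},\sigma_{32}$ multiply $z_{12}(a,r)$ by an element of $V$, while $\sigma_{21}$ translates $r$. So the two sides of any of our relations send $z_{12}(a,r)$ into the same coset $Vz_{12}(a,r')$. The two images have the same matrix, and hence coincide. For $z_{23}(a,r)$, use $V=x_{21}(A)x_{31}(A)$.

*The generators $x_{13}$.* The same coset argument proves the relations involving only $\sigma_{31},\sigma_{32}$, using $V=x_{12}(A)x_{32}(A)$. It proves those involving only $\sigma_{31},\sigma_{21}$, using $V=x_{21}(A)x_{23}(A)$. Finally, the left side of (4) sends $x_{13}(a)$ to
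$$x_{12}(-ap)\,x_{13}(a)\,z_{23}(qa,p)=z_{1\oplus2,3}(a,qa;0,p).$$
With $b=-ap$ and $r=pq$, the right side sends it to
$$x_{31}(-rbq)\,x_{32}(rb)\,z_{12}(b,q)\;x_{21}(-qar)\,x_{23}(qa)\,z_{13}(a,r)=z_{1,2\oplus3}(b,a;q,r).$$
These are equal by (R3). The claim follows.

Thus $\mathrm{St}(R)$ acts on $H^\infty$. The universal property of $N$ gives an equivariant homomorphism $\nu\colon N\to H^\infty$ with $x_{ij}(a)\mapsto x_{ij}(a)$. Since $\sigma_{ji}(p)x_{ij}(a)=z_{ij}(a,p)$, we have $\nu\mu=\mathrm{id}$. Equivariance gives $\mu\nu=\mathrm{id}$. This proves the first assertion of Theorem A. The second follows from the next lemma.

**Lemma 2.** *For a crossed module, $\mathrm{St}(R,A)$ is the quotient of $N$ by the ordinary normal closure of (R4).*

*Proof.* Write $\equiv$ for equality modulo this normal closure. Let $\delta\colon N\to\mathrm{St}(R)$ be the equivariant homomorphism induced by $d$. The set
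$$P=\{g\in N:\ {}^gh\equiv{}^{\delta(g)}h\text{ for all }h\in N\}$$
is a subgroup. Membership of a given $g$ can be tested with $h$ ranging over any generating set of $N$.

First take $g=x_{ij}(c)$. For $h=z_{ji}(a,p)$ the condition is (R4), and for $h=x_{ij}(a)$ it is trivial. For a generator $h$ involving the third index, both sides are given by (2), with $q=c$ and $q=d(c)$ respectively. They agree by the crossed module identities. These $h$ generate $N$ by (3), so $x_{ij}(c)\in P$.

Next take $g=z_{ij}(c,r)$. By (3), the elements $h=z_{i\oplus j,k}(\cdots)$ and $h=z_{k,i\oplus j}(\cdots)$ generate $N$. Relations (R2) and (R2ᵗ) have the form ${}^gh={}^yh'$, where $y$ is a product of $x$'s. Computing from (1) also gives ${}^{\delta(g)}h={}^{\delta(y)}h'$. Since $y\in P$, we get $g\in P$.

Hence $P=N$. The set of elements ${}^gh\,({}^{\delta(g)}h)^{-1}$ is $\mathrm{St}(R)$-invariant and contains the defining relators of $\mathrm{St}(R,A)$. We have shown that it lies in the normal closure of (R4). Conversely, (R4) holds in $\mathrm{St}(R,A)$. ∎

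## 3. Local and Gelfand rings

We construct coordinate-free transvections inside $H$, in the spirit of van der Kallen [K1] and Tulenbaev [Tu]. They are defined on charts and then glued. A related gluing idea is used for Steinberg pro-groups in [V4].

For a column $u$ and a row $f$ over $R$, both of length 3, put
$$M_u=\{v\in A^{1\times3}:vu=0\},\qquad M^f=\{w\in A^{3\times1}:fw=0\}.$$
We seek elements $X(u,v)$ for $v\in M_u$, and $Y(w,f)$ for $w\in M^f$, with these properties:

- **(T1)** $X(u,\cdot)$ and $Y(\cdot,f)$ are homomorphisms.
- **(T2)** If $fu=0$, then $X(u,af)=Y(ua,f)$ for all $a\in A$.
- **(T3)** If $fu=0$, then ${}^{X(u,v)}Y(w,f)=Y(w+uvw,f)$.

### 3.1. Charts

In this subsection $R$ is arbitrary. If $u_k$, respectively $f_k$, is a unit, define
$$\begin{aligned}
X_k(u,v)&=z_{k,i\oplus j}(u_kv_i,\,u_kv_j;\ u_iu_k^{-1},\,u_ju_k^{-1}),\\
Y_k(w,f)&=z_{i\oplus j,k}(w_if_k,\,w_jf_k;\ -f_k^{-1}f_i,\,-f_k^{-1}f_j).
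\end{aligned}$$

**Lemma 3.** *These elements of $H$ do not depend on the choice of the unit coordinate, and they satisfy (T1). They satisfy (T2) and (T3) whenever $u_i$ and $f_k$ are units for some $i\ne k$.*

*Proof.* Additivity was recalled in §2.

Suppose that $fu=0$ and that $u_i,f_k$ are units, with $i\neq k$. After rescaling we may assume that, in the coordinates $(i,j,k)$,
$$u=(1,q,r)^{\mathsf T},\qquad f=(pq-r,-p,1).$$
Then $X_i(u,af)=Y_k(ua,f)$ is exactly (R3).

Now suppose that $u_i$ and $u_j$ are both units. The rows
$$f=e_k^{\mathsf T}-u_ku_i^{-1}e_i^{\mathsf T},\qquad f'=f+e_j^{\mathsf T}-u_ju_i^{-1}e_i^{\mathsf T}$$
annihilate $u$ and have $k$-th entry 1. Every $v\in M_u$ equals $(v_k-v_j)f+v_jf'$. We have $X_i(u,af)=Y_k(ua,f)=X_j(u,af)$, and likewise for $f'$. Hence $X_i(u,\cdot)=X_j(u,\cdot)$. The argument for $Y$ is the transpose of this one.

For (T3), normalize $u$ and $f$ as above and write $v=v_kf+c(e_j^{\mathsf T}-qe_i^{\mathsf T})$. The element $X(u,v_kf)=Y(uv_k,f)$ commutes with $Y(\cdot,f)$, and $v_kfw=0$. So we may assume $v_k=0$. Then
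$$X(u,v)=z_{i,j\oplus k}(c,0;q,r)=x_{ki}(-rcq)\,x_{kj}(rc)\,z_{ij}(c,q).$$
Since $-f_i-f_jq=r$, relation (R2) reads
$${}^{z_{ij}(c,q)}Y(w,f)={}^{x_{ki}(rcq)x_{kj}(-rc)}Y(w+uvw,f).$$
This is (T3). ∎

### 3.2. Locality

Let $R$ be an algebra over a commutative ring $K$ that also acts centrally on $A$. For $s\in K$, let $H_s\le H$ be generated by the $z_{ij}(a,p)$ with $a\in s^2A$.

**Lemma 4.**

(a) *Lifting second arguments to $R$ defines a homomorphism $\iota_s\colon H(R/\mathrm{Ann}_R(s),\,s^2A)\to H_s$.*

(b) *If $ss'=0$, then $H_s$ and $H_{s'}$ commute.*

*Proof.* By (3),
$$z_{ij}(s^2a,q)=z_{i\oplus j,k}(-sa,-sqa;-sq,s)\;z_{i\oplus j,k}(sa,sqa;0,0).\tag{5}$$
The right side depends on $q$ only through $sq$. So $\iota_s$ is well defined on generators. Each defining relation lifts to a defining relation of $H$, which proves (a).

For (b), let $c\in s^2A$. By (R2), $z_{ij}(c,r)$ commutes with $z_{i\oplus j,k}(a,b;p,q)$ whenever $a,b\in s'A$ and $p,q\in s'R$. By (5) for $s'$, it therefore commutes with the generators of $H_{s'}$ of types $z_{ij}$ and $z_{ji}$.

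The element $x_{ij}(c)$ also commutes with the remaining generators of $H_{s'}$, by the cases $p=q=0$ of (R2) and (R2ᵗ). Thus all the groups $x_{\bullet\bullet}(s^2A)$ centralize $H_{s'}$.

Now (R2) and (R2ᵗ) show that $z_{ij}(c,r)$ commutes with $z_{i\oplus j,k}(a,b;p,q)$ and $z_{k,i\oplus j}(a,b;p,q)$ for $a,b\in s'^2A$ and arbitrary $p,q$. These elements include the remaining generators of $H_{s'}$. ∎

We also need the following local–global principle.

**Lemma 5.** *Let $M,M'$ be $K$-modules. Let $\mathcal R\subseteq M\times M'$ be a subset whose slices in either variable are subgroups. Suppose that for all maximal ideals $\mathfrak m,\mathfrak n$ there are $s\notin\mathfrak m$ and $s'\notin\mathfrak n$ with $sM\times s'M'\subseteq\mathcal R$. Then $\mathcal R=M\times M'$.*

*Proof.* Fix $\mathfrak m$. As $\mathfrak n$ varies, finitely many of the elements $s'$ generate the unit ideal. The product $s_0\notin\mathfrak m$ of the corresponding elements $s$ satisfies $s_0M\times M'\subseteq\mathcal R$. Now vary $\mathfrak m$. ∎

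### 3.3. Gluing

Assume in addition that

> **(G)** $K$ is Gelfand, and $R_{\mathfrak m}$ is local for every maximal ideal $\mathfrak m$ of $K$.

This covers a Gelfand ring $R=K$. It also covers any local ring $R$ and any $R$-algebra $A$: take $K=\mathbb Q$ or $\mathbb Z_{(\ell)}$ according to the residue characteristic. Such a $K$ automatically acts centrally.

We record three consequences of (G).

**(G1)** *If $\mathfrak m\ne\mathfrak n$, there are $s\notin\mathfrak m$ and $s'\notin\mathfrak n$ with $ss'=0$.* Otherwise some prime ideal avoids the multiplicative set $(K\setminus\mathfrak m)(K\setminus\mathfrak n)$, and so lies in both ideals.

**(G2)** *An element of $R$ that is invertible in $R_{\mathfrak m}$ is invertible in $R/\mathrm{Ann}_R(s)$ for some $s\notin\mathfrak m$.* By (G1), the only maximal ideal containing $\ker(K\to K_{\mathfrak m})$ is $\mathfrak m$. Hence $K\to K_{\mathfrak m}$ and $R\to R_{\mathfrak m}$ are surjective. Lift the inverse to $R$, and choose $s$ annihilating the two errors.

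**(G3)** *If $u$ and $f$ are unimodular and $fu=0$, then $u_i$ and $f_k$ are units in $R_{\mathfrak m}$ for some $i\ne k$.* Each of $u,f$ has a unit coordinate. If the assertion failed, each would have exactly one, in the same position, and $fu$ would be a unit.

**Proposition 6.** *Under (G), there are elements $X(u,v),Y(w,f)\in H$, for all unimodular $u$ and $f$, that satisfy (T1)–(T3) and extend those of Lemma 3.*

*Proof.* Call $s\in K$ *good for $u$* if some coordinate of $u$ is invertible in $R/\mathrm{Ann}_R(s)$. Multiples of good elements are good. By (G2), no maximal ideal contains all good elements.

For good $s$, Lemmas 3 and 4(a) give a homomorphism
$$X^s\colon s^2M_u\to H_s,\qquad v\mapsto\iota_s\bigl(X(\bar u,v)\bigr).$$
For any $s'\in K$, the map $X^{ss'}$ is a restriction of $X^s$, because both can be written as the same word.

We claim that the images of $X^{s_1}$ and $X^{s_2}$ commute for any good $s_1,s_2$. Apply Lemma 5 to
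$$\mathcal R=\{(v,v')\in M_u\times M_u:\ [X^{s_1}(s_1^2v),X^{s_2}(s_2^2v')]=1\}.$$
If $\mathfrak m\ne\mathfrak n$, take $s,s'$ from (G1). Then $s^2M_u\times s'^2M_u\subseteq\mathcal R$ by Lemma 4(b). If $\mathfrak m=\mathfrak n$, take a good $s\notin\mathfrak m$. For $v,v'\in s^2M_u$, both elements lie in the image of $X^s$, which is abelian. The claim follows.

Choose good $s_1,\dots,s_n$ and $\kappa_1,\dots,\kappa_n\in K$ with $\sum\kappa_ls_l^2=1$. Set
$$X(u,v)=\prod_lX^{s_l}(\kappa_ls_l^2v).$$
By the claim, this is a homomorphism in $v$. For every good $s$,
$$X(u,s^2v)=\prod_lX^{s}(\kappa_ls_l^2s^2v)=X^s(s^2v).$$
So $X(u,\cdot)$ is the unique homomorphism extending all the $X^s$. Construct $Y(\cdot,f)$ in the same way.

Let $fu=0$. By (G2) and (G3), for each $\mathfrak m$ there is $s\notin\mathfrak m$ such that the last assertion of Lemma 3 applies to $u,f$ over $R/\mathrm{Ann}_R(s)$. The two sides of (T2) are homomorphisms in $a$ that agree on each such $s^2A$. These subgroups span $A$, so (T2) holds.

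Finally, let $\mathcal R\subseteq M_u\times M^f$ be the set where (T3) holds. For fixed $v$, its slice is clearly a subgroup. For fixed $w$, its slice is a subgroup because $Y(uvw,f)=X(u,vwf)$ commutes with $X(u,\cdot)$. We check the hypothesis of Lemma 5.

If $\mathfrak m=\mathfrak n$, the element $s$ just chosen gives $s^2M_u\times s^2M^f\subseteq\mathcal R$. If $\mathfrak m\ne\mathfrak n$, choose $s\notin\mathfrak m$ good for $u$ and $s'\notin\mathfrak n$ good for $f$, with $ss'=0$. For $v\in s^2M_u$ and $w\in s'^2M^f$ we have $vw=0$, and $X(u,v)$ commutes with $Y(w,f)$ by Lemma 4(b). So Lemma 5 gives (T3). ∎

### 3.4. The positive part of Theorem B

Let $\mathcal T$ be the abstract group with generators $X(u,v)$ and $Y(w,f)$, for $u\in\mathrm E_3(R)e_1$ and $f\in e_1^{\mathsf T}\mathrm E_3(R)$, and with relations (T1)–(T3). The elementary group $\mathrm E_3(R)$ acts on it by
$${}^gX(u,v)=X(gu,vg^{-1}),\qquad {}^gY(w,f)=Y(gw,fg^{-1}).$$

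The elements $X(e_i,ae_j^{\mathsf T})=Y(e_ia,e_j^{\mathsf T})$ satisfy the Steinberg relations, by (T1) and (T3). If $(k,l)\ne(j,i)$, the matrix of $x_{kl}(p)$ fixes $e_i$ or $e_j^{\mathsf T}$. By (T1), it acts on this element by the usual commutator formula. We obtain an equivariant homomorphism $\nu\colon N\to\mathcal T$. It is surjective, because its image is invariant and contains all $X(e_1,v)$ and $Y(w,e_1^{\mathsf T})$.

Under (G), Proposition 6 gives a homomorphism $\psi\colon\mathcal T\to H$, and
$$\psi\nu\mu\bigl(z_{ij}(a,p)\bigr)=X_i\bigl(e_i+e_jp,\ a(e_j^{\mathsf T}-pe_i^{\mathsf T})\bigr)=z_{ij}(a,p).$$
Since $\mu$ and $\nu$ are surjective, it follows that
$$H\cong N\cong\mathcal T.$$
This proves (1)⇒(2) and the assertion about local rings. The last assertion of Theorem B follows from Lemma 2, and (2)⇒(3) is trivial.

For (3)⇒(4), let $\overline H$ be the group defined by (R1)–(R4) for the ideal $tK[t]$ of $K[t]$. Consider
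$$H(K,tK[t])\to\overline H\to\mathrm{St}(K[t],tK[t])\cong N(K,tK[t]).$$
The first map is surjective by (R4), and the composite is $\mu$. So (3) implies that both maps are bijective.

**Corollary 7.** *Under (G), $\mathrm{St}(3,R)$ acts on $N(R,A)$ through $\mathrm E_3(R)$. In particular, $\mathrm K_2(3,R)$ is central in $\mathrm{St}(3,R)$.*

*Proof.* The first statement holds for $\mathcal T$. For the second, take $A=R$ and $d=\mathrm{id}$, and use the equivariant surjection $\delta\colon N(R,R)\to\mathrm{St}(R)$. ∎

## 4. An obstruction from the building

The negative results come from filling loops in a two-dimensional building. This technique is familiar from the study of finiteness properties; see [BMW]. Here we record the directions at infinity that a filling uses.

Let $\Phi\in\{\mathsf A_2,\mathsf B_2,\mathsf G_2\}$ have simple roots $\alpha_1,\alpha_2$ and highest root $\theta$. Let $G$ be the simply connected Chevalley group, with Borel subgroup $B=TU$. Fix a homomorphism from a commutative ring $K$ to a field $F$. **Unless $\Phi=\mathsf A_2$, assume that $\operatorname{char}F=0$.** Put
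$$\mathcal G=G(F[t]),\qquad\Gamma=\{g\in\mathcal G:g(0)=1\}.$$

Let $\mathcal X$ be the Bruhat–Tits building of $G(F((t^{-1})))$. It is a two-dimensional CAT(0) simplicial complex on which $\mathcal G$ acts by type-preserving isometries. Its standard apartment $\mathcal A$ is a plane with origin $o$ and walls $\alpha=n$, for $\alpha\in\Phi$ and $n\in\mathbb Z$. For $p\neq0$, the fixed set of $x_\alpha(p)$ in $\mathcal A$ is $\{\alpha\ge\deg p\}$. Let $Q=\{\alpha_1\geq0,\ \alpha_2\ge0\}$.

**Soulé's theorem** ([So, Theorem 1 and §1.1]; see also [W2, §3]). *Every chamber of $\mathcal X$ is $\mathcal G$-equivalent to a unique chamber of $Q$. The stabilizer in $\mathcal G$ of a chamber of $Q$ lies in $B(F[t])$.*

We may therefore define the *cusp* of a chamber by
$$\operatorname{cusp}(g\omega)=g(0)B(F)\in G(F)/B(F)\qquad(g\in\mathcal G,\ \omega\subset Q).$$
The group $\Gamma$ preserves cusps. The chambers of $\mathcal A$ have cusps $nB(F)$, where $n$ runs over a fixed set of representatives of the Weyl group in $\mathrm E(\Phi,\mathbb Z)$.

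### 4.1. Fillings

For a commutative ring $S$, let $\mathcal L(S)$ be the free group on the letters $x_\alpha(p)$, $p\in S$. The group $\mathcal L=\mathcal L(K[t])$ acts on $\mathcal X$ through $\mathcal G$.

For each letter $y$, choose an edge path $\pi_y$ in $\mathcal A$ from $o$ to a vertex fixed by $y$. Define a map to integral simplicial chains, $c\colon\mathcal L\to C_1(\mathcal X)$, by
$$c(y)=(1-y)\pi_y,\qquad c(gh)=c(g)+g\,c(h).$$
Then $\partial c(g)=go-o$.

If $w\in\mathcal L$ is trivial in $\mathcal G$, then $c(w)$ is a cycle. Since $\mathcal X$ is contractible and two-dimensional, there is a unique 2-chain $\operatorname{fill}(w)$ with boundary $c(w)$. Uniqueness gives
$$\operatorname{fill}(ww')=\operatorname{fill}(w)+\operatorname{fill}(w'),\qquad\operatorname{fill}({}^hw)=h\operatorname{fill}(w).\tag{6}$$
The *cusps of $w$* are the cusps of the chambers occurring in $\operatorname{fill}(w)$.

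Regard $z_\alpha(a,p)$, for $a\in tK[t]$ and $p\in K[t]$, as a word in $\mathcal L$. Its image lies in $\Gamma$. So (6) gives the following principle.

> **(∗)** If a family of relators in the $z_\alpha(a,p)$ has all its cusps in a set $\mathcal C$, then so does every consequence of that family.

**Lemma 8.** *Let $w\in\mathcal L$ be a defining Steinberg relator, and let $V\le\mathcal G$ be generated by its letters. Then $\operatorname{fill}(w)$ is supported in $V\mathcal A$.*

*Proof.* The cycle $c(w)$ lies in a finite union of apartments $v\mathcal A$ with $v\in V$. The roots occurring in $w$ lie in one positive system, so these finitely many $v$ fix a common point of $\mathcal A$. A union of convex sets with a common point in a CAT(0) space is contractible. Hence the filling lies in this union. ∎

### 4.2. Every elementary cusp occurs

**Lemma 9.** *There are infinitely many chambers $\omega\subset Q$ with the following property. For some word $w$ in the finitely many letters $x_\gamma(t)$, $\gamma\in\Phi$, that is trivial in $\mathrm{St}(\Phi,\mathbb Z[t])$, the chamber $\omega$ has coefficient $\pm1$ in $\operatorname{fill}(w)$.*

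*Proof.* Choose an integer $C\ge1$ so large that both strips $S_i=\{|\alpha_i|\le C\}\subset\mathcal A$ contain the paths $\pi_y$ of all these letters.

Let $\{i,j\}=\{1,2\}$, and put $S_i^D=S_i\cap\{\alpha_j\ge D\}$ for integers $D$. Let $V_i$ be the unipotent group with roots $\Phi^+\setminus\{\alpha_i\}$. Each element of $V_i(F[t])$ fixes $S_i^D$ pointwise for large $D$.

Let $\Lambda_i\le\mathcal L$ be generated by the conjugates of the letters $x_\gamma(t)$, $\gamma\in\Phi^+\setminus\{\alpha_i\}$, by words in $x_{\alpha_i}(t)$ and $x_{-\alpha_i}(t)$. Its image in $\mathcal G$ lies in $V_i(F[t])$.

*Step 1: computing $c$ on $\Lambda_i$.* Write $\equiv$ for congruence modulo boundaries of 2-chains supported in $\mathcal GS_i$. We claim that if $W\in\Lambda_i$ has image $v$, then
$$c(W)\equiv(1-v)r\tag{7}$$
for every sufficiently long initial edge path $r$ of the ray $Q\cap\{\alpha_i=0\}$.

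The words satisfying (7) form a subgroup. If $y$ is one of the letters $x_\gamma(t)$ with $\gamma\in\Phi^+\setminus\{\alpha_i\}$, then $c(y)-(1-y)r$ is a cycle in $S_i\cup yS_i$. This is a union of two intersecting convex subcomplexes, so it is contractible. Thus (7) holds for $y$.

It remains to pass from $W$ to ${}^yW$, where $y=x_{\pm\alpha_i}(t)^{\pm1}$. Put $v'={}^yv$. Then
$$c({}^yW)=(1-v')c(y)+y\,c(W)\equiv(1-v')\bigl(c(y)+yr\bigr).$$
Choose $D$ so that $v$ and $v'$ fix $S_i^D$ pointwise, and let $r$ end at $o'\in S_i^D$. The sets $S_i^D$ and $yS_i^D$ meet, so their union contains an edge path $e$ from $o'$ to $yo'$.

The cycle $c(y)+yr-r-e$ lies in $S_i\cup yS_i$, so $c(y)+yr\equiv r+e$. Also $v'$ fixes both $S_i^D$ and $yS_i^D$, so $(1-v')e=0$. This proves (7).

*Step 2: common elements of large degree.* We claim that for arbitrarily large $d$, the images of $\Lambda_1$ and $\Lambda_2$ in $G(\mathbb Z[t])$ contain a common element $x_\theta(nt^d)$, where the integer $n$ is nonzero in $F$.

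For $\mathsf A_2$ one can take $n=1$ and any $d\geq1$. For $\Lambda_2$ this follows by induction from
$$[x_{12}(t^d),x_{23}(t)]=x_{13}(t^{d+1}),\qquad[x_{13}(t^d),x_{32}(t)]=x_{12}(t^{d+1}).$$
The case of $\Lambda_1$ is symmetric.

In the other types, consider the elements of $V_i(\mathbb Q[t])$ that have a positive power in the image of $\Lambda_i$. By the Mal'cev correspondence they form a subgroup $\exp\mathfrak l$, where $\mathfrak l$ is a Lie algebra over $\mathbb Q$. In terms of a Chevalley basis, $\mathfrak l$ contains $te_\gamma$ for $\gamma\in\Phi^+\setminus\{\alpha_i\}$. It is stable under the unipotent operators $\exp\operatorname{ad}(te_{\pm\alpha_i})$, and hence under their logarithms.

Since $[e_{-\alpha_i},[e_{\alpha_i},e_{\alpha_j}]]$ is a nonzero multiple of $e_{\alpha_j}$, we get $t^{2m+1}e_{\alpha_j}\in\mathfrak l$ for all $m\ge0$. Successive brackets with $te_{\alpha_1}$ and $te_{\alpha_2}$ then give $t^{2m+\operatorname{ht}\theta}e_\theta\in\mathfrak l$. This holds for both values of $i$, and taking a common power proves the claim.

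*Step 3: the filling.* Let $W_i\in\Lambda_i$ represent $h=x_\theta(nt^d)$, and put $w=W_1W_2^{-1}$. In $\mathrm{St}(\Phi,\mathbb Z[t])$ both $W_i$ lie in the positive unipotent subgroup, which embeds in $G(\mathbb Z[t])$. So $w$ is trivial in the Steinberg group.

Let $\Delta$ be the triangle $Q\cap\{\theta\le d\}$, regarded as a 2-chain. Let $r_1,r_2$ be its sides issuing from $o$. The element $h$ fixes $\{\theta\ge d\}$, which contains the third side. By (7), modulo boundaries of chains in $\mathcal G(S_1\cup S_2)$,
$$c(w)=c(W_1)-c(W_2)\equiv(1-h)(r_1-r_2)=\pm\partial\bigl((1-h)\Delta\bigr).$$
Hence $\operatorname{fill}(w)$ agrees with $\pm(1-h)\Delta$ outside $\mathcal G(S_1\cup S_2)$.

Take any chamber $\omega\subset\{\alpha_1\ge C,\ \alpha_2\ge C\}$, and choose $d$ so large that $\omega\subset\Delta$. Every root has absolute value greater than $C$ in the interior of $\omega$. So $\omega$ is not a Weyl translate of a chamber of $S_1\cup S_2$. By Soulé's theorem it does not lie in $\mathcal G(S_1\cup S_2)$.

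Nor does $\omega$ occur in $h\Delta$. Indeed, $h\omega'=\omega$ with $\omega'\subset Q$ forces $\omega'=\omega$, and $h$ does not fix $\omega$. Thus $\omega$ has coefficient $\pm1$ in $\operatorname{fill}(w)$. ∎

**Proposition 10.** *Suppose that $N(\Phi;K,tK[t])$ is generated by the $z_\alpha(a,p)$ with $a\in tK[t]$ and $p\in K$. Then for every $g\in\mathrm E(\Phi,K)$, some relation between these generators has $gB(F)$ among its cusps.*

*Proof.* Represent $g$ by a word $\hat g$ in constant letters, and put $\eta_\gamma={}^{\hat g}x_\gamma(t)$. For each $\gamma\in\Phi$, choose a word $\zeta_\gamma$ in the $z$'s that equals $\eta_\gamma$ in $\mathrm{St}(\Phi,K[t])$.

The finitely many chains $\operatorname{fill}(\zeta_\gamma\eta_\gamma^{-1})$ meet only finitely many $\mathcal G$-orbits of chambers. Choose $\omega$ and $w$ as in Lemma 9, with $\omega$ outside these orbits.

Substituting $\zeta_\gamma$ for $x_\gamma(t)$ in $w$ gives a relation $w(\zeta)$ of $N(\Phi;K,tK[t])$. It differs from $w(\eta)={}^{\hat g}w$ by a product of conjugates of the words $(\zeta_\gamma\eta_\gamma^{-1})^{\pm1}$. By (6), the chamber $g\omega$ has coefficient $\pm1$ in $\operatorname{fill}(w(\zeta))$. Its cusp is $gB(F)$. ∎

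## 5. The converse in Theorem B

Suppose that $K$ is not Gelfand. We show that conditions (3) and (4) of Theorem B both fail.

Choose a prime ideal $\mathfrak p$ such that $\bar K=K/\mathfrak p$ is not local, and let $F$ be the fraction field of $\bar K$. Take $\Phi=\mathsf A_2$, with $B$ upper triangular. Let $\mathcal C$ be the set of cusps $hB(F)$ such that the line $Fhe_1$ contains a vector of $\bar K^3$ with some coordinate equal to 1.

**Claim.** Every relator (R1)–(R4) for the pair $(K[t],tK[t])$ has all its cusps in $\mathcal C$.

For a positive system $\Pi$, call a letter $x_\alpha(p)$ *admissible* if $\alpha\in\Pi$ or $p\in tK[t]$. For a suitable $\Pi$, each of our relators follows from Steinberg relations that involve only admissible letters:

- For (R1) and (R4), take any $\Pi$ containing $ji$.
- For (R2), take $\Pi=\{ji,ki,kj\}$. The relation is obtained from the first expression in (1) by conjugating $x_{ki}(p)x_{kj}(q)$ and $x_{ik}(a)x_{jk}(b)$ by $x_{ji}(r)x_{ij}(c)x_{ji}(r)^{-1}$.
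- For (R2ᵗ), take $\Pi=\{ji,ik,jk\}$ and use the second expression in (1).
- For (R3), take $\Pi=\{ji,ki,kj\}$. Its two sides are the conjugates of $x_{ik}(a)$ by the two sides of
$$x_{ki}(r-pq)\,x_{kj}(p)\,x_{ji}(q)=x_{ki}(r)\,x_{ji}(q)\,x_{kj}(p).$$

In each case, deriving the needed expressions (1) also uses only admissible letters. So the relator is a product of conjugates, by admissible words, of admissible Steinberg relators and their inverses.

At $t=0$, admissible words take values in the unipotent group $U_\Pi(\bar K)$. By Lemma 8 and (6), the cusps of the relator have the form $unB(F)$, with $u\in U_\Pi(\bar K)$ and $n$ a Weyl representative. Now $une_1$ is, up to sign, a column of $u$, and $u$ has 1's on the diagonal. This proves the claim.

Since $\bar K$ is not local, there is $\kappa\in K$ such that neither $\kappa$ nor $1-\kappa$ is a unit in $\bar K$. The elementary matrix $g=x_{12}(-1)x_{21}(1-\kappa)$ has first column $(\kappa,1-\kappa,0)^{\mathsf T}$.

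Suppose that $\lambda ge_1\in\bar K^3$ for some $\lambda\in F$. Adding the coordinates shows that $\lambda\in\bar K$. So no coordinate of $\lambda ge_1$ equals 1, and therefore $gB(F)\notin\mathcal C$.

By Theorem A and Proposition 10, some relation between the $z_{ij}(a,p)$ with $p\in K$ has the cusp $gB(F)$. By (∗), it is not a consequence of (R1)–(R4) for $(K[t],tK[t])$. In particular, it is not a consequence of (R1)–(R3) for $(K,tK[t])$. This completes the proof of Theorem B. ∎

## 6. Proof of Theorem C

For $\mathsf A_2$, the next lemma follows from van der Kallen's theorem [K2]. We give a short topological proof that covers all three types.

**Lemma 11.** *There is no $L$ such that, for every commutative ring $K$, every element of $\mathrm E(\Phi,K)$ is a product of at most $L$ root elements.*

*Proof.* Suppose that such an $L$ exists. After inserting trivial factors, there is a fixed sequence of roots $\beta_1,\dots,\beta_n$ such that
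$$\pi(r_1,\dots,r_n)=x_{\beta_1}(r_1)\cdots x_{\beta_n}(r_n)$$
maps $K^n$ onto $\mathrm E(\Phi,K)$ for every $K$. Let $Z=\pi^{-1}(1)\subset\mathbb C^n$. This is an algebraic set, so $Z\times Z$ has no homology above degree $4n$.

The group $G(\mathbb C)$ is simply connected and is rationally a nonempty product of odd spheres. Its based loop space $\Omega$ therefore has nonzero rational homology in arbitrarily high degrees. Choose a finite complex $Y$ and a map $\varphi\colon Y\to\Omega$ that is nonzero on rational homology in some degree above $4n$.

Regard $\varphi$ as an element $g\in G(K)$, where $K=C(Y\times[0,1],\mathbb C)$. Then $g\in\mathrm E(\Phi,K)$. To see this, put $g_l(y,s)=g(y,ls/M)$, so that $g_0=1$ and $g_M=g$. For large $M$, each $g_lg_{l-1}^{-1}$ takes values in the open cell $U^-TU$. It therefore lies in $U^-(K)T(K)U(K)\subseteq\mathrm E(\Phi,K)$.

Hence $g=\pi\circ r$ for a continuous map $r\colon Y\times[0,1]\to\mathbb C^n$, with $r(y,0),r(y,1)\in Z$. Deform each path $r(y,\cdot)$ linearly to the segment joining its endpoints. This shows that $\varphi$ factors through $Z\times Z$ up to homotopy, which is a contradiction. ∎

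Now suppose that a finite list of identities as in Theorem C exists, in either version. Then the $z_\alpha(a,p)$ with $p\in K$ generate $N(\Phi;K,A)$. In the second version this uses $z_\alpha(a,p+b)={}^{x_{-\alpha}(b)}z_\alpha(a,p)$ for $b\in A$.

Each identity holds for the universal pair $(K_0,A_0)$. So in $\mathcal L(K_0[a_1,\dots,a_m])$ it is a finite product of conjugates of Steinberg relators and their inverses. Fix such expressions. Since the list is finite, the conjugating words have length at most some $L_0$.

Let $K$ be a polynomial ring over $\mathbb Z$ in any set of variables, and let $F$ be its fraction field. Specializing the fixed expressions writes every instance over $(K,tK[t])$ in the same form, with the same bound $L_0$.

By Lemma 8 and (6), each cusp of an instance has the form $hunB(F)$. Here $h$ is a product of at most $L_0$ root elements over $K$, the element $u$ lies in $U_\Pi(K)$ for some positive system $\Pi$, and $n$ is a Weyl representative. Thus all these cusps are represented by products of at most $L_1$ root elements over $K$, where $L_1$ does not depend on $K$.

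By (∗) and Proposition 10, every $g\in\mathrm E(\Phi,K)$ satisfies $gB(F)=hB(F)$ for some product $h$ of at most $L_1$ root elements over $K$. Then
$$h^{-1}g\in G(K)\cap B(F)=T(K)U(K).$$
Since $G$ is simply connected, elements of $T(K)U(K)$ are products of a uniformly bounded number of root elements. So $\mathrm E(\Phi,K)$ has width bounded independently of $K$.

Every commutative ring is a quotient of such a polynomial ring, and elementary groups map onto elementary groups under surjections. The same bound therefore holds for all commutative rings. This contradicts Lemma 11 and proves Theorem C. ∎
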